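# Estimating the maximum matching weight of sparse graphs to any accuracy with constant space in the Random Order Streaming Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study matching estimation when the edges of a graph arrive once each, in uniformly random order. For graphs of arboricity $\alpha$, the size of a maximum matching is known to be estimable in polylogarithmic space within a factor of $\alpha+2+\epsilon$. In adversarial order, a factor below $3/2$ requires polynomial space even on forests.

We show that in random order every factor $1+\epsilon$ is achievable on graphs of bounded arboricity, and in particular on planar graphs. The algorithm makes one pass and stores a *constant* number of words. It allows arbitrary degrees and edge weights, does not know the length of the stream, and needs no lower bound on the optimum. The same algorithm estimates the vertex cover number of graphs that exclude a fixed minor within a factor of $1+\epsilon$.

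## 1 Introduction

A graph streaming algorithm reads the edges of an $n$-vertex graph one at a time, with far less memory than is needed to store them. Estimating the size of a maximum matching is a central problem in this setting. The answer is a single number, so one may hope for space polylogarithmic in $n$.

Esfandiari, Hajiaghayi, Liaghat, Monemizadeh and Onak [10] initiated the study of this problem on planar graphs and, more generally, on graphs of bounded arboricity $\alpha$. Cormode, Jowhari, Monemizadeh and Muthukrishnan [8] obtained a factor of $O(\alpha)$ in polylogarithmic space. McGregor and Vorotnikova [18] improved this to $(\alpha+2)(1+\epsilon)$ with $O(\epsilon^{-2}\log n)$ words, which gives $5+\epsilon$ for planar graphs. Edge weights can be handled at the cost of another factor of about two [4]. These algorithms work in every edge order, and in that generality a constant loss is unavoidable. Beating $3/2$ on forests requires $\Omega(\sqrt n)$ space [10], and a factor of $1+\epsilon$ requires $n^{1-O(\epsilon)}$ space [5].

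These lower bounds do not apply when the order is uniformly random. For general graphs in this model, Kapralov, Khanna and Sudan [14] obtained a polylogarithmic factor in polylogarithmic space, which was improved in [15]. Recently, Farhadi, Hajiaghayi and Monemizadeh [11] reached a large constant factor with $O(\log^2 n)$ bits.

Finer estimates are known for sparse graphs if an *additive* error of $\epsilon n$ is acceptable. Monemizadeh, Muthukrishnan, Peng and Sohler [19] achieved this with a constant number of words on graphs of bounded degree. Peng and Sohler [21] developed a method that applies to bounded average degree.

An additive error of $\epsilon n$ says nothing when the matching has size $o(n)$, which is possible even in a tree. In such a graph, the part that determines the answer may contain a vanishing fraction of both the vertices and the edges. To our knowledge, it was open whether random order allows a factor of $1+\epsilon$ in polylogarithmic space on planar graphs, or even on unweighted forests. We show that it does, for all weighted graphs of bounded arboricity.

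**Technical overview.** The algorithm has four ingredients.

1. Each vertex is assigned a *toll*, the weight of its $\Delta$th heaviest edge, for a constant $\Delta$. Subtracting the tolls from the edge weights leaves a *core* of bounded degree. The optimum is close to the total toll plus the optimum of the core. This is an additive counterpart of the sparsifiers of Solomon [23] and, for weighted graphs, Chen [6].
2. Both terms are written as sums of edge values, where the value of an edge is computed from what arrives after it. For the core, we follow Peng and Sohler [21] in exploring during a prefix of binomial length and verifying on the rest of the stream. An identity for expectations bounds the false positives in terms of the optimum, rather than in terms of $n$.
3. The sum is estimated by sampling. As in [8, 18], a sampled edge is dropped when too many edges follow it at one endpoint.
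4. The sampling rate is found by a procedure that holds one edge at a time and counts its idle steps. A count of completed experiments is also used to estimate scale in [11].

We write $\nu(G)$ for the maximum weight of a matching in $G$, and $\operatorname{vc}(G)$ for the minimum size of a vertex cover.

**Theorem 1.** *For every $\alpha\in\mathbb N$ and $\epsilon>0$ there is a one-pass algorithm with the following guarantee. It reads, in uniformly random order, the edges of an $n$-vertex graph $G$ of arboricity at most $\alpha$ with weights in $\{1,\dots,W\}$. It uses $O_{\alpha,\epsilon}(\log (nW))$ bits, and with probability at least $1-\epsilon$ its output lies in $(1\pm\epsilon)\nu(G)$.*

**Theorem 2.** *For every $t\in\mathbb N$ and $\epsilon>0$ there is a one-pass algorithm that reads the edges of an $n$-vertex $K_t$-minor-free graph $G$ in uniformly random order, uses $O_{t,\epsilon}(\log n)$ bits, and with probability at least $1-\epsilon$ outputs a number in $(1\pm\epsilon)\operatorname{vc}(G)$.*

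For fixed $\alpha$ or $t$, our constants are triply exponential in a polynomial of $1/\epsilon$, and we have not optimized them. Some exponential dependence is necessary in Theorem 1: Assadi and Sundaresan [2] ruled out space $2^{o(1/\epsilon)}$ already for bounded degree.

Both theorems are derived from Theorem 3 in Section 6.

## 2 Preliminaries

Graphs are simple and undirected, have vertices in $\{1,\dots,n\}$, and have positive integer edge weights $w$. We identify a graph with its edge set. The maximum number of edges in a matching of $J$ is denoted $\mu(J)$. The distance between a vertex and an edge is the distance to the nearer endpoint. We write $\lfloor x\rfloor_2$ for the largest number $2^j\le x$ with $j\in\mathbb Z$.

The first fact is the greedy merging argument of Crouch and Stubbs [9].

**Fact 1.** *If $E_j$ is the set of edges of $J$ with weight in $[2^j,2^{j+1})$, then $\sum_j2^j\mu(E_j)\le3\nu(J)$.*

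*Proof.* Take a maximum matching in each $E_j$. Scan their edges by decreasing $j$, and accept an edge if it is disjoint from those already accepted. An accepted edge of $E_j$ blocks at most two edges of each lower class. It therefore accounts for at most $2^j+2\sum_{i<j}2^i\le3\cdot2^j$ of the sum. ∎

**Fact 2** (Barbour and Hall [3]). *The total variation distance between $\operatorname{Bin}(N,p)$ and $\operatorname{Poisson}(Np)$ is at most $p$.*

**The Random Order Streaming Model.** The input graph is fixed, and its $m$ edges arrive with their weights in uniformly random order. The algorithm does not know $m$. A *word* has $O(\log(nW))$ bits. The algorithm may toss fresh coins whose biases are rationals held in memory. Probabilities are over the order and the coins, and space bounds hold on every execution.

## 3 Graph degeneracy

**Definition 1.** A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbours.

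Subgraphs of a $d$-degenerate graph are $d$-degenerate, and every set of $k$ vertices spans at most $dk$ edges. Graphs of arboricity $\alpha$ are $(2\alpha-1)$-degenerate. Graphs without a $K_t$ minor are $d$-degenerate for some $d=d(t)$.

The following quantity is used to find the sampling rate. It is related to the local fractional matchings of [17].

**Definition 2.** Let all weights of $J$ be powers of two. Two edges are *rivals* if they share an endpoint and have equal weight. If $c(e)$ is the number of rivals of $e$, we set
$$\Phi(J)=\sum_{e\in J}\frac{w(e)}{1+c(e)}.$$

**Lemma 1.** *If $J$ is $d$-degenerate and its weights are powers of two, then $\nu(J)/(8d)\le\Phi(J)\le3\nu(J)$.*

*Proof.* Fix a weight class $E_j$, and take degrees within it. In a random order of $E_j$, the edges that precede all their rivals form a matching. Hence $\sum_{e\in E_j}1/(1+c(e))\le\mu(E_j)$, and Fact 1 gives the upper bound.

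For the lower bound, let $x_{uv}=\min(1/\deg u,1/\deg v)$, so that $1/(1+c(e))\ge x_e/2$. Let $D$ be the set of vertices of degree at least $4d$, and fix a degeneracy order. If $v\in D$ and $u$ is a later neighbour of $v$, then
$$x_{uv}\ge\frac1{\deg v}-\frac{\mathbf 1[u\in D]}{\deg u}.$$
Each $v$ has at least $\deg v-d$ later neighbours, and each $u$ has at most $d$ earlier ones. So these edges have total $x$-value at least $3|D|/4-|D|/4=|D|/2$.

At least $\mu(E_j)-|D|$ edges avoid $D$, and each has $x_e\ge1/(4d)$. Thus $\sum_{e\in E_j}x_e\ge\mu(E_j)/(4d)$. The claim follows because $\nu(J)\le\sum_j2^j\mu(E_j)$. ∎

## 4 Notations and Overview

We prove both theorems together. In the *matching case*, $\operatorname{opt}=\nu$ and all graphs are $d$-degenerate. In the *cover case*, $\operatorname{opt}=\operatorname{vc}$, all weights are $1$, all graphs are $K_t$-minor-free, and $d=d(t)$. In both cases $\operatorname{opt}$ is monotone under taking subgraphs and $\nu\le\operatorname{opt}\le2\nu$.

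We fix $d\ge1$ and a power of two $\epsilon\le1/8$, and set
$$\Delta=d+d/\epsilon.$$
A *constant* may depend on $d$, $t$ and $\epsilon$. The notation $O(\epsilon)$ hides only absolute factors.

**Definition 3.** The *toll* $h_J(v)$ is the $\Delta$th largest weight of an edge of $J$ at $v$, counted with multiplicity. It is $0$ if $\deg_J(v)<\Delta$. We write $H(J)=\sum_vh_J(v)$.

The *core* $J^\circ$ consists of the edges $uv$ for which $w(uv)-h_J(u)-h_J(v)$ is positive, with this number as their weight. An edge $e$ at $v$ is *prominent at $v$* if $w(e)>h_J(v)$.

Fewer than $\Delta$ edges are prominent at any vertex, and a core edge is prominent at both its endpoints. So the core has maximum degree less than $\Delta$.

On graphs of bounded degree, the optimum is close to a sum of local terms. Results of this kind are well known [20, 13], and we prove the form we need in the Appendix.

**Proposition 1.** *There is a constant $r$ and a rule that assigns a rational $f_J(e)\in[0,2w(e)]$ to each edge $e$ of each graph $J$ of maximum degree less than $\Delta$, such that*
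$$\Big|\sum_{e\in J}f_J(e)-\operatorname{opt}(J)\Big|\le\epsilon\operatorname{opt}(J).$$
*The number $f_J(e)$ is computable in a constant number of words from the edges that have an endpoint within distance $r$ of $e$.*

To evaluate this rule on the core, the algorithm must see the following edges.

**Definition 4.** For $e\in J^\circ$, let $U_J(e)$ be the set of vertices within distance $r$ of $e$ in $J^\circ$. The *certificate* $\operatorname{cert}_J(e)$ is the list of all edges of $J$ that are prominent at some vertex of $U_J(e)$.

An *anchor* of a listed edge is a vertex of $U_J(e)$ at which it is prominent, chosen nearest to $e$. The list starts with $e$. The other edges are sorted by the distance of their anchors from $e$, with ties broken by vertex labels.

Set $K=2\Delta^{r+1}$. A ball of radius $r$ in the core has at most $\Delta^r$ vertices. Therefore each certificate has at most $K$ edges, and each edge lies in at most $K$ certificates. Moreover, the anchor of every edge after the first is an endpoint of an earlier edge of the list. Indeed, it lies on $e$ or on the last edge of a shortest core path from $e$.

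**Lemma 2.** *Let $\pi=(e_1,\dots,e_k)$ be a list of at most $K$ distinct edges, let $B$ be disjoint from $\pi$, and let $J=B\cup\pi$. Suppose we know $\pi$ and, for each $v\in V(\pi)$, the $\Delta$ largest weights of edges of $B$ at $v$ (all of them, if there are fewer). Then we can decide whether $e_1\in J^\circ$ and $\pi=\operatorname{cert}_J(e_1)$. If so, we can compute $f_{J^\circ}(e_1)$.*

*Proof.* The data determine $h_J$ on $V(\pi)$, and hence the core edges in $\pi$ and their core weights. Check that $e_1$ is one of them. Let $U$ be the set of vertices within distance $r$ of $e_1$ along these edges.

Next check that no edge of $B$ is prominent at a vertex of $U$. This is necessary for $\pi$ to be the certificate. If it holds, all core edges at vertices of $U$ lie in $\pi$, so $U=U_J(e_1)$ with the same distances. We can then write down the certificate and compare it with $\pi$. We also have all the edges that Proposition 1 requires. ∎

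We use the following constants, each defined from the preceding ones.
$$
\begin{aligned}
\sigma&=\lfloor\epsilon/\Delta\rfloor_2, & C&=33d/(\sigma\epsilon),\\
\gamma_0&=\lfloor\epsilon/(8\Delta K^2)\rfloor_2, & \eta&=\epsilon^2\gamma_0^K/(8K^2C^3),\\
Q&=2+2K2^{K^2}\gamma_0^{-K}, & A&=12\Delta/\epsilon,\\
L&=Q^2AC^3/\epsilon^2, & S&=LQA^2C^3/\epsilon.
\end{aligned}
$$

The algorithm spends an $O(\sigma)$ fraction of the stream on finding a scale $\Lambda$. Edges that are heavy relative to $\Lambda$ contain no large matching and are handled exactly. For the light edges, it looks for certificates whose edges arrive in $K$ short consecutive blocks, one edge per block. It checks them against the rest of the stream by Lemma 2.

## 5 Trimming

In this section we bound the effect of three ways of trimming a graph: passing to the core, removing a few random edges, and removing a range of weights.

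**Lemma 3.** $\operatorname{opt}(J)\le H(J)+\operatorname{opt}(J^\circ)\le(1+4\epsilon)\operatorname{opt}(J)$.

*Proof.* **Matching case.** The weight of an edge is at most its two tolls plus its core weight, taken to be $0$ outside the core. Summing over a matching gives the first inequality.

For the second, fix a degeneracy order and an optimal matching $M$ of $J^\circ$. Let $v$ be a vertex of positive toll that $M$ does not cover. At least $\Delta-d$ edges of weight at least $h_J(v)$ lead from $v$ to later vertices. Each such $v$ independently chooses one of these edges uniformly at random, and we say that $v$ *picks* the other endpoint. A vertex can be picked only by its earlier neighbours, so it is picked with probability at most $d/(\Delta-d)=\epsilon$.

The edges of $M$ and the chosen edges have total original weight at least $H(J)+\nu(J^\circ)$. An edge of $M$ *owns* both its endpoints, and a chosen edge owns the vertex that chose it. Delete an edge if a vertex that it owns is picked. Also delete a chosen edge if its picked endpoint is picked by a second vertex.

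Every vertex is owned at most once, so the remaining edges form a matching. An edge of $M$ is deleted with probability at most $2\epsilon$. The same holds for a chosen edge, conditioned on its being chosen. Hence $\nu(J)\ge(1-2\epsilon)(H(J)+\nu(J^\circ))$, which suffices.

**Cover case.** Let $D$ be the set of vertices of degree at least $\Delta$. Then $H(J)=|D|$ and $J^\circ=J-D$, which gives the first inequality. Let $X$ be a minimum cover and $Y=D\setminus X$. All neighbours of $Y$ lie in $X$, so $\Delta|Y|\le d(|X|+|Y|)$ and $|Y|\le\epsilon|X|$. Since $X\setminus D$ covers $J^\circ$, we get $|D|+\operatorname{vc}(J^\circ)\le|X|+|Y|\le(1+\epsilon)|X|$. ∎

**Lemma 4.** *Let $B$ be a random subgraph of $J$ that omits each edge with probability at most $\rho$. Then*

1. $\mathbb E\operatorname{opt}(B^\circ)\le\operatorname{opt}(J^\circ)+\Delta\rho H(J)$, *and*
2. $\mathbb E\operatorname{opt}(B)\ge(1-4\epsilon-2\Delta\rho)\operatorname{opt}(J)$.

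*Proof.* We have $h_B\le h_J$, and we claim that
$$\operatorname{opt}(B^\circ)\le\operatorname{opt}(J^\circ)+H(J)-H(B).$$
In the matching case, the core weight of an edge rises by at most the decrease in its two tolls. In the cover case, add to a cover of $J^\circ$ the vertices whose toll decreased. A toll decreases only if one of $\Delta$ fixed edges is omitted, so (1) follows.

In the matching case, (2) follows by restricting an optimal matching to $B$. In the cover case, let $J_1$ consist of $J^\circ$ and of $\Delta$ edges at each vertex of toll $1$. It has the same tolls and core as $J$. Lemma 3 gives $\operatorname{vc}(J_1)\ge(1-4\epsilon)\operatorname{vc}(J)$ and
$$|J_1|\le\Delta\big(H(J)+\operatorname{vc}(J^\circ)\big)\le2\Delta\operatorname{vc}(J).$$
Each omitted edge of $J_1$ lowers its cover number by at most one, which proves (2). ∎

The next lemma is the weight-gap technique of Gupta and Peng [12].

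**Lemma 5.** *Let $\theta=\theta_0\epsilon^i$, where $\theta_0>0$ is fixed and $i$ is uniform in $\{0,\dots,1/\epsilon-1\}$. Let $J^+$ consist of the edges of weight greater than $\theta$, and $J^-$ of those of weight at most $\epsilon\theta$. Then*
$$\mathbb E\,\big|\operatorname{opt}(J^+)+\operatorname{opt}(J^-)-\operatorname{opt}(J)\big|\le3\epsilon\operatorname{opt}(J).$$

*Proof.* The $1/\epsilon$ possible intervals $(\epsilon\theta,\theta]$ are disjoint. So a fixed optimal matching loses at most an $\epsilon$ fraction of its weight in expectation. Conversely, take optimal matchings $M^+$ of $J^+$ and $M^-$ of $J^-$, and delete the edges of $M^-$ that meet $M^+$. This leaves a matching and loses at most $2\epsilon\theta|M^+|\le2\epsilon\nu(J)$.

In the cover case the error is zero unless $1\in(\epsilon\theta,\theta]$, which has probability at most $\epsilon$. ∎

## 6 The streaming algorithm

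On arrival, each weight is rounded down to its $1+\log_2(1/\epsilon)$ leading bits. This lowers the optimum by at most an $\epsilon$ fraction, and leaves at most $1/\epsilon$ distinct weights in each range $[2^j,2^{j+1})$. From now on $G$ denotes the rounded graph.

We keep the first $1/\sigma$ edges and answer exactly if there are no more. We also maintain the current position and the largest weight seen. For every power of two $\hat m>1/\sigma$ we run a copy of Algorithm 1. It is created after position $\sigma\hat m$ and discarded when the stream grows longer than $\hat m$. We return the output of the copy with $\hat m/2<m\le\hat m$.

> **Algorithm 1** (for a guess $\hat m$, with $T=\sigma\hat m$)
>
> 1. **Find the scale.** Let $b=\lfloor w_{\max}\rfloor_2$, where $w_{\max}$ is the largest of the first $T$ weights. Set $\hat w(e)=\min(b,\lfloor w(e)\rfloor_2)$ and $N=0$. Process each edge $e$ at positions $T+1,\dots,2T$ as follows.
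>    - If no edge is held, the step is *idle*. Increase $N$ by one, and hold $e$ with probability $\hat w(e)/b$.
>    - Otherwise, release the held edge if $e$ is its rival under $\hat w$.
>
>    Set $\Lambda=bT/N$.
> 2. **Split.** Let $G'$ consist of the edges after position $2T$. Choose $\theta$ as in Lemma 5, with $\theta_0=\eta\Lambda$. Let $G^+$ and $G^-$ be the resulting parts of $G'$.
> 3. **Form blocks.** Starting at position $2T+1$, mark off $K$ consecutive *blocks* with independent $\operatorname{Bin}(\hat m,\gamma_0)$ lengths. The rest of the stream is the *tail*. Steps 4 and 5 run side by side on $G'$.
> 4. **Heavy edges.** Let $\kappa=\lceil C\Lambda/\theta\rceil$. Store each edge of $G^+$. While some vertex has $2\kappa+2$ stored edges, discard a lightest of them. If more than $2\kappa(2\kappa+1)$ edges remain, stop and output $0$.
> 5. **Light edges.** Sample each $e\in G^-$ independently with probability $p_e=\min(1,Lw(e)/\Lambda)$. If $e$ is sampled and one of $S$ registers is free, use that register to compute $Z_e$. Free the register if $e$ becomes crowded.
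> 6. **Output** the optimum of the stored heavy edges plus $\widehat Z=\sum Z_e/p_e$, where the sum is over the edges still in registers.

It remains to define crowding and $Z_e$. Both definitions ignore edges outside $G^-$.

An edge $e$ becomes *crowded* once one of its endpoints has received $\Delta$ later edges of weight exactly $w(e)$. If this ever happens, then $Z_e=0$. Otherwise $Z_e=Z_e^{\rm toll}+Z_e^{\rm core}$, with the following terms.

**The toll term.** If $J_e$ is the set of edges arriving after $e$, then
$$Z_e^{\rm toll}=\sum_{v\in e}\big(h_{J_e\cup\{e\}}(v)-h_{J_e}(v)\big).$$
To compute it, the register keeps the $\Delta$ largest later weights at each endpoint.

**The core term.** This term is zero unless $e$ is in block $1$. In that case let $F_1=\{e\}$, and let $V_1$ consist of the endpoints of $e$.

During block $i=2,\dots,K$, the register keeps the heaviest edge of that block at each vertex of $V_{i-1}$, if there is one. Ties go to the earliest edge. Let $F_i$ be the set of these edges and $V_i=V_{i-1}\cup V(F_i)$. During the tail, the register keeps the $\Delta$ largest weights at each vertex of $V_K$.

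Let $B$ be the set of edges of $G^-$ in the tail. At the end of the stream we know
$$\gamma=\frac{\gamma_0\hat m}{m-2T}\in[\gamma_0,4\gamma_0].$$
For a list $\pi$ starting with $e$, let $g(\pi,J)=f_{J^\circ}(e)$ if $e\in J^\circ$ and $\pi=\operatorname{cert}_J(e)$, and let $g(\pi,J)=0$ otherwise. We set
$$Z_e^{\rm core}=\sum_{k=1}^K\ \sum_{\pi\in F_1\times\dots\times F_k}\gamma^{-k}\,g(\pi,B\cup\pi).$$
This is computable by Lemma 2.

Adding $e$ raises a toll by at most $w(e)$. Also $|V_i|\le2^i$, so the last sum has at most $K2^{K^2}$ terms. Hence
$$0\le Z_e\le Q\,w(e).\tag{1}$$

**Lemma 6.** *The algorithm uses a constant number of words.*

*Proof.* At most $1+\log_2(1/\sigma)$ copies exist at any time. Each has $S$ registers of constant size. It stores a constant number of heavy edges, because $\Lambda/\theta\le\eta^{-1}\epsilon^{-1/\epsilon}$. The block lengths can be generated with coins and counters. The output is obtained from the stored numbers by a constant number of arithmetic operations. ∎

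We now analyse the copy whose output is returned. Lemma 7 shows that Step 1 finds a suitable scale, and Lemma 8 handles the heavy edges. Lemmas 9 and 10 show that $\sum_eZ_e$ is close to $\operatorname{opt}(G^-)$. Lemma 11 shows that the registers estimate this sum.

Call $\Lambda$ *good* if $\Lambda\le C\nu(G)$ and every matching $M\subseteq G'$ satisfies $\sum_{e\in M}\min(w(e),\Lambda)\le C\Lambda$.

**Lemma 7.** *With probability at least $1-3\epsilon$, the scale $\Lambda$ is good.*

*Proof.* In this proof, rivals, $\Phi$ and the maximum matching weight $\hat\nu$ refer to the weights $\hat w$.

For an idle step $s$, let $R_s$ be the set of edges not read before it. If the edge read at step $s$ is not held, let $X_s=0$. Otherwise let $X_s$ be the number of further steps up to and including the arrival of its first rival. For this definition we continue past position $2T$, and place an imaginary rival just after the end of the stream.

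Given the past, $R_s$ arrives in uniformly random order. If the held edge has $c$ rivals in $R_s$, the expectation of $X_s$ is $|R_s|/(c+1)$. Averaging over the edge read at step $s$ and its coin gives
$$\mathbb E[X_s\mid\text{past}]=\Phi(R_s)/b.\tag{2}$$

By Lemma 1 and $b\le\nu(G)$, each $1+X_s$ has conditional expectation at most $4\nu(G)/b$. The numbers $1+X_s$ over all idle steps sum to at least $T$. So if $\Lambda>C\nu(G)$, the first $\lfloor bT/(C\nu(G))\rfloor$ idle steps already reach this sum. By Markov's inequality, this has probability at most $4/C\le\epsilon$.

Next, $X_s\le m$ and $T\ge\sigma m$, so $\sigma X_s\le\min(X_s,T)$. Every holding period except the last lies within Step 1, so $\sum_s\min(X_s,T)\le2T$. Since $G'\subseteq R_s$, Lemma 1 and (2) give
$$
\mathbb E\,\frac{\hat\nu(G')}{\Lambda}
=\mathbb E\,\frac{N\hat\nu(G')}{bT}
\le\frac{8d}{T}\,\mathbb E\sum_s\frac{\Phi(R_s)}b
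=\frac{8d}T\,\mathbb E\sum_sX_s
\le\frac{16d}\sigma .
$$
Thus $\hat\nu(G')\le16d\Lambda/(\sigma\epsilon)$, except with probability $\epsilon$.

Finally, an edge of weight at least $2b$ is heavier than each of the first $T$ edges. The expected number of such edges is at most $(m-T)/(T+1)\le1/\sigma$. So there are at most $1/(\sigma\epsilon)$ of them, except with probability $\epsilon$. All other edges satisfy $w\le2\hat w$. Outside the three exceptional events, every matching $M\subseteq G'$ therefore has
$$\sum_{e\in M}\min(w(e),\Lambda)\le2\hat\nu(G')+\frac{\Lambda}{\sigma\epsilon}\le C\Lambda.\qquad∎$$

In Lemmas 8–11 we condition on the first $2T$ edges, on a good $\Lambda$, and on $\theta$. Then $G^+$ and $G^-$ are fixed graphs, and $G'$ arrives in uniformly random order. The weights of $G^-$ are at most $\eta\Lambda$, and $\nu(G^-)\le C\Lambda$.

Step 4 is a standard kernel for small matchings and covers; see [7].

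**Lemma 8.** *Step 4 does not stop the algorithm, and the edges it stores have optimum $\operatorname{opt}(G^+)$.*

*Proof.* Since $\theta\le\Lambda$ and $\Lambda$ is good, we have $\mu(G^+)\le\kappa$. After discarding, the stored graph has maximum degree at most $2\kappa+1$ and a cover of size at most $2\kappa$. So it has at most $2\kappa(2\kappa+1)$ edges.

Let $J$ consist of the stored and the unread edges of $G^+$, and suppose $e$ is discarded at $v$. Then $v$ has $2\kappa+1$ other edges of weight at least $w(e)$. In any matching containing $e$, one of these can replace $e$. Every minimum cover of $J-e$ has size at most $2\kappa$, so it contains $v$ and covers $e$. In both cases $\operatorname{opt}(J-e)=\operatorname{opt}(J)$. ∎

For the next three lemmas we use the *independent model*. In this model each edge of $G'$ is placed independently, in each block with probability $\gamma$ and in the tail with probability $1-K\gamma$. Each part is then ordered at random.

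In both the real and the independent model, the order is uniform and independent of the block lengths. Compare the two vectors of lengths with $K$ independent $\operatorname{Poisson}(\gamma_0\hat m)$ variables. By Fact 2, the real lengths are within distance $K\gamma_0$ of these. The lengths in the independent model are within distance $K\gamma$: apply Fact 2 to their sum, and note that the split given the sum has the same law. So the two models are within total variation distance
$$K\gamma_0+K\gamma\le\epsilon.\tag{3}$$

Write $J=G^-$. Let $Z^{\rm toll}$ and $Z^{\rm core}$ be the sums of the two terms over the edges that never become crowded.

**Lemma 9.** $\mathbb E\,|Z^{\rm toll}-H(J)|\le2\epsilon H(J)$.

*Proof.* The toll terms of all edges, crowded or not, telescope to $H(J)$. We bound the contribution of the crowded edges.

For $x>0$, let $D_x=\{v:h_J(v)\ge x\}$. For $v\in D_x$, let $e(v,x)$ be the $\Delta$th last edge to arrive among the edges at $v$ of weight at least $x$. Then
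$$h_{J_e\cup\{e\}}(v)-h_{J_e}(v)=\int_0^{h_J(v)}\mathbf 1[e=e(v,x)]\,dx.$$

Suppose $e(v,x)=uv$ becomes crowded. Only $\Delta-1$ later edges at $v$ have weight at least $x$. So the crowding happens at $u$, and $u\in D_x$. The edge $e(v,x)$ is uniform among at least $\Delta$ edges. It therefore becomes crowded with probability at most $\deg_{J[D_x]}(v)/\Delta$.

The set $D_x$ spans at most $d|D_x|$ edges. Hence the expected contribution of the crowded edges is at most
$$\int_0^\infty\frac{2d|D_x|}\Delta\,dx=\frac{2d}\Delta H(J)\le2\epsilon H(J).\qquad∎$$

**Lemma 10.** $\mathbb E\,|Z^{\rm core}-\operatorname{opt}(J^\circ)|\le O(\epsilon)\operatorname{opt}(J)+\epsilon\Lambda/C$.

*Proof.* For a list $\pi=(e_1,\dots,e_k)$ of $k\le K$ distinct edges of $J$, let $E_\pi$ be the event that $e_i$ lies in block $i$ for every $i$. It has probability $\gamma^k$.

Let $F=\sum_{e\in J^\circ}f_{J^\circ}(e)$. By Proposition 1 and Lemma 3,
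$$|F-\operatorname{opt}(J^\circ)|\le2\epsilon\operatorname{opt}(J),\qquad F\le2\operatorname{opt}(J)\le4C\Lambda.$$

**True certificates are concentrated.** For $e\in J^\circ$ with certificate $\pi$, set
$$Y_e=\gamma^{-|\pi|}f_{J^\circ}(e)\mathbf 1[E_\pi],\qquad Y=\sum_{e\in J^\circ}Y_e.$$
Then $\mathbb EY=F$ and $Y_e\le2\eta\Lambda\gamma_0^{-K}$. Two of these variables are independent if their certificates share no edge. Each certificate shares an edge with at most $K^2$ certificates, including itself. Hence
$$\operatorname{Var}Y\le K^2\cdot2\eta\Lambda\gamma_0^{-K}\cdot F\le(\epsilon\Lambda/C)^2.\tag{4}$$

**True certificates are usually recognized.** At each vertex fix $\Delta$ heaviest edges of $J$, or all its edges if there are fewer. Let $\pi=\operatorname{cert}_J(e)$. Call $e$ *clean* if every fixed edge at a vertex of $V(\pi)$ lies in $\pi$ or in the tail. Given $E_\pi$, this fails with probability at most $(K+1)\Delta\cdot K\gamma\le\epsilon$.

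Suppose that $E_\pi$ holds and $e$ is clean. For $i\ge2$, let $v$ be the anchor of $e_i$. Every other edge at $v$ of weight at least $w(e_i)$ is prominent at $v$. It therefore belongs to $\pi$ and lies in a different block. So $e_i$ is the unique heaviest edge at $v$ in block $i$. Since $v$ lies on an earlier edge of $\pi$, induction gives $e_i\in F_i$ for all $i$.

Because $e$ is clean, $B\cup\pi$ and $J$ have the same tolls on $V(\pi)$. They also have the same prominent edges at every vertex of $U_J(e)$. Hence $g(\pi,B\cup\pi)=f_{J^\circ}(e)$. Finally, $e$ is prominent at both endpoints, so it never becomes crowded.

Let $Y'$ be the sum of $Y_e$ over the clean edges. We have shown that
$$Y'\le\min(Y,Z^{\rm core}),\qquad\mathbb EY'\ge(1-\epsilon)F.\tag{5}$$

**False certificates contribute little.** Summing over all lists of at most $K$ distinct edges of $J$, whether or not they are found, gives
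$$Z^{\rm core}\le\sum_\pi\gamma^{-|\pi|}\,\mathbf 1[E_\pi]\,g(\pi,B\cup\pi).$$
Edges are placed independently. Therefore the law of $B\cup\pi$ given $E_\pi$ is the law of $B$ given $\pi\subseteq B$. Also, $g(\pi,B)=0$ unless $\pi\subseteq B$. Consequently
$$
\mathbb EZ^{\rm core}
\le\sum_\pi\mathbb E[g(\pi,B)\mid\pi\subseteq B]
=\sum_\pi\frac{\mathbb E\,g(\pi,B)}{(1-K\gamma)^{|\pi|}}
\le\frac1{1-\epsilon}\,\mathbb E\sum_{e\in B^\circ}f_{B^\circ}(e).
$$
The last step uses $K^2\gamma\le\epsilon$ and the fact that each edge of $B^\circ$ has exactly one certificate in $B$. Now apply Proposition 1, Lemma 4(1) with $\rho=K\gamma$, and Lemma 3:
$$\mathbb EZ^{\rm core}\le\frac{1+\epsilon}{1-\epsilon}\big(\operatorname{opt}(J^\circ)+\epsilon H(J)\big)\le F+O(\epsilon)\operatorname{opt}(J).\tag{6}$$

By (5) and (6),
$$\mathbb E|Z^{\rm core}-Y|\le\mathbb E(Z^{\rm core}-Y')+\mathbb E(Y-Y')=O(\epsilon)\operatorname{opt}(J).$$
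By (4), $\mathbb E|Y-F|\le\epsilon\Lambda/C$. Together these prove the lemma. ∎

**Lemma 11.** *For every order of $G'$ and all block lengths, $\mathbb E\,|\widehat Z-\sum_eZ_e|\le2\epsilon\Lambda/C$, where the expectation is over the sampling in Step 5.*

*Proof.* Call an edge of $J$ *alive* if it has arrived and is not yet crowded. At any time, a vertex has at most $\Delta$ alive edges of each weight. So it has at most $\Delta/\epsilon$ alive edges in each class $E_j$ of Fact 1, and $E_j$ contains at most $2(\Delta/\epsilon)\mu(E_j)$ alive edges. By Fact 1, the alive edges have total weight at most $A\nu(J)\le AC\Lambda$. Applying this at the end of the stream and using (1), we get $\sum_eZ_e\le QAC\Lambda$.

Let $\widetilde Z$ be the sum of $Z_e/p_e$ over all sampled edges. Its mean is $\sum_eZ_e$, and
$$\operatorname{Var}\widetilde Z\le\sum_{e:\,p_e<1}\frac{Z_e^2}{p_e}\le\frac{Q\Lambda}L\sum_eZ_e\le(\epsilon\Lambda/C)^2.$$

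A sampled edge $e$ finds no free register only if at least $S$ earlier sampled edges are alive. This event is independent of the coin of $e$. By Markov's inequality it has probability at most $LAC/S$. Thus $\widehat Z\le\widetilde Z$ and
$$\mathbb E(\widetilde Z-\widehat Z)\le\frac{LAC}S\cdot QAC\Lambda=\epsilon\Lambda/C.\qquad∎$$

**Theorem 3.** *In both the matching case and the cover case, the algorithm uses a constant number of words. With probability $1-O(\sqrt\epsilon)$, its output is within a factor $1\pm O(\sqrt\epsilon)$ of the optimum of the input graph.*

*Proof.* The space bound is Lemma 6. If $m\le1/\sigma$ the answer is exact, so assume otherwise. By (3), we may work in the independent model at a cost of $\epsilon$ in probability.

Condition on the first $2T$ edges, a good $\Lambda$, and $\theta$. Lemmas 3, 9, 10 and 11 give
$$\mathbb E\,|\widehat Z-\operatorname{opt}(G^-)|\le O(\epsilon)\operatorname{opt}(G^-)+3\epsilon\Lambda/C=O(\epsilon)\operatorname{opt}(G),$$
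because $\Lambda\le C\nu(G)$. By Lemma 8, the output is $\operatorname{opt}(G^+)+\widehat Z$. Averaging over $\theta$ and applying Lemma 5, its expected distance from $\operatorname{opt}(G')$ is $O(\epsilon)\operatorname{opt}(G)$.

By Lemma 7 and Markov's inequality, the output is therefore within $\sqrt\epsilon\operatorname{opt}(G)$ of $\operatorname{opt}(G')$ with probability $1-O(\sqrt\epsilon)$.

Without any conditioning, each edge of $G$ is missing from $G'$ with probability $2T/m\le4\sigma\le4\epsilon/\Delta$. By Lemma 4(2), the nonnegative quantity $\operatorname{opt}(G)-\operatorname{opt}(G')$ has expectation at most $12\epsilon\operatorname{opt}(G)$. So it is at most $\sqrt\epsilon\operatorname{opt}(G)$ with probability $1-O(\sqrt\epsilon)$. The initial rounding changes the optimum by at most an $\epsilon$ fraction, and a union bound completes the proof. ∎

Theorems 1 and 2 follow by applying Theorem 3 with a sufficiently small multiple of $\epsilon^2$ in place of $\epsilon$.

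## References

1. N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.*, 1990.
2. S. Assadi, J. Sundaresan. (Noisy) gap cycle counting strikes back: random order streaming lower bounds for connected components and beyond. *STOC*, 2023.
3. A. D. Barbour, P. Hall. On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.*, 1984.
4. M. Bury, E. Grigorescu, A. McGregor, M. Monemizadeh, C. Schwiegelshohn, S. Vorotnikova, S. Zhou. Structural results on matching estimation with applications to streaming. *Algorithmica*, 2019.
5. M. Bury, C. Schwiegelshohn. Sublinear estimation of weighted matchings in dynamic data streams. *ESA*, 2015.
6. J. Chen. The power of local marginals: an $O(\varepsilon^{-1})$-aspect-ratio reduction for dynamic weighted matching. arXiv:2608.27805, 2026.
7. R. Chitnis, G. Cormode, M. Hajiaghayi, M. Monemizadeh. Parameterized streaming: maximal matching and vertex cover. *SODA*, 2015.
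8. G. Cormode, H. Jowhari, M. Monemizadeh, S. Muthukrishnan. The sparse awakens: streaming algorithms for matching size estimation in sparse graphs. *ESA*, 2017.
9. M. Crouch, D. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. *APPROX*, 2014.
10. H. Esfandiari, M. Hajiaghayi, V. Liaghat, M. Monemizadeh, K. Onak. Streaming algorithms for estimating the matching size in planar graphs and beyond. *SODA*, 2015.
11. A. Farhadi, M. Hajiaghayi, M. Monemizadeh. Constant-factor matching-size estimation in random-order streams. arXiv:2611.21294, 2026.
12. M. Gupta, R. Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. *FOCS*, 2013.
13. A. Hassidim, J. Kelner, H. N. Nguyen, K. Onak. Local graph partitions for approximation and testing. *FOCS*, 2009.
14. M. Kapralov, S. Khanna, M. Sudan. Approximating matching size from random streams. *SODA*, 2014.
15. M. Kapralov, S. Mitrović, A. Norouzi-Fard, J. Tardos. Space efficient approximation to maximum matching size from uniform edge samples. *SODA*, 2020.
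16. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.*, 1980.
17. A. McGregor, S. Vorotnikova. Planar matching in streams revisited. *APPROX*, 2016.
18. A. McGregor, S. Vorotnikova. A simple, space-efficient, streaming algorithm for matchings in low arboricity graphs. *SOSA*, 2018.
19. M. Monemizadeh, S. Muthukrishnan, P. Peng, C. Sohler. Testable bounded degree graph properties are random order streamable. *ICALP*, 2017.
20. H. N. Nguyen, K. Onak. Constant-time approximation algorithms via local improvements. *FOCS*, 2008.
21. P. Peng, C. Sohler. Estimating graph parameters from random order streams. *SODA*, 2018.
22. S. Pettie, P. Sanders. A simpler linear time $2/3-\epsilon$ approximation for maximum weight matching. *Inform. Process. Lett.*, 2004.
23. S. Solomon. Local algorithms for bounded degree sparsifiers in sparse graphs. *ITCS*, 2018.

## A Appendix

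We prove Proposition 1 by random local improvement, in the manner of [20, 22].

*Proof of Proposition 1.* Discard the isolated vertices of $J$. A *solution* is a matching or a cover, according to the case. The *deficit* of a matching $M$ is $(1-\epsilon/2)\nu(J)-w(M)$. The deficit of a cover $X$ is $|X|-(1+\epsilon/2)\operatorname{vc}(J)$.

Given a solution and a radius $R$, let $a(v)\ge0$ be the largest improvement obtainable by changing the solution only inside the subgraph induced by the ball of radius $R$ around $v$. We first show that, for a suitable constant $R$,
$$\sum_va(v)\ge\text{deficit}.\tag{7}$$

**Matching case.** Let $M^*$ be optimal and $\ell=2/\epsilon$. Along each path or cycle of $M\triangle M^*$, divide the edges of $M^*$ into consecutive groups of $\ell$, with fewer than $\ell$ left over. Remove a lightest edge of each full group from $M^*$.

The resulting matching $M'$ has weight at least $(1-\epsilon/2)\nu(J)$, and every component of $M\triangle M'$ has at most $6\ell$ edges. Switching $M$ along any one component gives a matching. The components are vertex-disjoint, and their gains sum to $w(M')-w(M)$. So (7) holds with $R=6\ell$.

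**Cover case.** Every $K_t$-minor-free graph on $k$ vertices has a set of at most $t^{3/2}\sqrt k$ vertices whose removal leaves components of at most $2k/3$ vertices [1]. Apply this recursively, as in [16]. We obtain a constant $R$ and a set $D$ of at most $\epsilon|V(J)|/(2\Delta^2)$ vertices such that each component of $J-D$ has at most $R$ vertices.

Let $X^*$ be a minimum cover. For a component $P$ with neighbourhood $N(P)\subseteq D$, the set $(X\setminus P)\cup(X^*\cap P)\cup N(P)$ is a cover. It differs from $X$ only within distance $R$ of any vertex of $P$. The gains of these replacements sum to at least $|X|-|X^*|-\Delta|D|$. Since $|V(J)|\le\Delta\operatorname{vc}(J)$, this proves (7).

**The rule.** Start with the empty matching, or with the cover $V(J)$. The initial deficit is at most $\Delta\operatorname{opt}(J)$.

In each round, mark every vertex independently with probability $q=\Delta^{-(2R+1)}$. A marked vertex is a *centre* if no other marked vertex lies within distance $2R+1$ of it. Each vertex is a centre with probability at least $q/3$. Apply a best improvement at every centre, breaking ties by labels. The balls involved are pairwise disjoint and non-adjacent, so the result is a solution.

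By (7), the expected deficit after a round is at most $1-q/3$ times the expected deficit before it. After a constant number of rounds it is at most $(\epsilon/2)\operatorname{opt}(J)$. For the final solution $M$ or $X$, define
$$f_J(e)=w(e)\Pr[e\in M],\qquad\text{or}\qquad f_J(uv)=\frac{\Pr[u\in X]}{\deg u}+\frac{\Pr[v\in X]}{\deg v}.$$
These numbers lie in $[0,2w(e)]$. They sum to the expected value of the solution, which is within $\epsilon\operatorname{opt}(J)$ of the optimum.

In one round, information travels a distance of $O(R)$. So $f_J(e)$ is determined within a constant radius $r$ of $e$. It can be computed in a constant number of words by enumerating all markings of that neighbourhood. ∎
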